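\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\algAdv}{\textsf{Alg}_{\text{adv}}}
\newcommand{\algLabel}{\textsf{Alg}_{\text{label}}}
\newcommand{\algFinal}{\textsf{Alg}_{\text{final}}}

\title{Optimal Bounds for Stochastic Online Sorting\\ at Every Confidence Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{online sorting}, $n$ items arrive one at a time, and each must be written permanently into a free cell of an array of size $n$. The cost is the sum of the distances between neighboring items. For independent uniform items in $[0,1]$, Hu (SODA 2026) obtained expected cost $\log n\cdot 2^{O(\log^* n)}$. This has since been improved to $O(\log n)$, in expectation by Hermansen and with high probability by Fan and Kang. For adversarial inputs the answer is $\Theta(\sqrt n)$.

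We determine the whole range between these regimes. For every $\delta\le 1/2$, the least cost that can be guaranteed with probability $1-\delta$ is
\[
\Theta\Bigl(\log n+\min\bigl\{\sqrt n,\sqrt{\log(1/\delta)}\bigr\}\Bigr).
\]
The lower bound holds for uniform items in $[0,1]$. The upper bound is deterministic, and holds as a competitive ratio for \emph{arbitrary} points of an \emph{arbitrary} metric space that arrive in random order. In particular, ratio $O(\log n)$ is achievable with probability $1-n^{-\log n}$, and this exponent is optimal up to a constant factor.
\end{abstract}

\section{Introduction}

The \defn{online sorting problem} is due to Aamand, Abrahamsen, Beretta and Kleist \cite{AABK}. Items $x_1,\dots,x_n\in[0,1]$ are revealed one by one, and each must be assigned for good to an empty cell of an array with $n$ cells. The \defn{cost} is the sum of the distances between the items in neighboring cells. When the items come from a general metric space, the problem is called \defn{online metric TSP}, and the cost is compared with $\OPT$, the length of a shortest Hamiltonian path through the items. Against an adversary, the best competitive ratio is $\Theta(\sqrt n)$, both on the line and in general metrics \cite{AABK,ABBKK,Bertram}.

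\paragraph{Stochastic online sorting.} Much less is paid when the items are independent and uniform in $[0,1]$. Improving on an $\tilde O(n^{1/4})$ bound \cite{ABBKK}, Hu \cite{Hu} achieved expected cost $\log n\cdot 2^{O(\log^*n)}$ and proved a lower bound of $\Omega(\log n)$. Hermansen \cite{Hermansen} closed this gap. Fan and Kang \cite{FK} then achieved ratio $O(\log n)$ with high probability, even in the \defn{random-order} model, in which an arbitrary multiset of reals arrives in a uniformly random order.

\paragraph{The price of confidence.} The answers $\log n$ and $\sqrt n$ are the two ends of a single question: what cost can be guaranteed with probability $1-\delta$? For polynomially small $\delta$ it is $\Theta(\log n)$, and for $\delta=0$ it is $\Theta(\sqrt n)$. To our knowledge the transition between them was unknown, even for uniform items.

\paragraph{This paper: Tight bounds for every failure probability.} Our main result answers this question without assuming anything about the distribution or the metric.

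\begin{theorem}\label{thm:main}
There is a deterministic algorithm that is given only $n\ge2$ and $\delta\in(0,1/2]$ and has the following guarantee. If any $n$ points of any metric space arrive in uniformly random order, then with probability at least $1-\delta$ its cost is
\[
O\Bigl(\log n+\min\bigl\{\sqrt n,\sqrt{\log(1/\delta)}\bigr\}\Bigr)\cdot\OPT .
\]
\end{theorem}

By conditioning on the multiset of items, the theorem covers independent samples from any unknown distribution. On $[0,1]$ we have $\OPT\le1$. Every placement costs at most $n\cdot\OPT$, so the choice $\delta=n^{-\log n}$ gives cost $O(\log n)$ both in expectation and with probability $1-n^{-\log n}$. This strengthens the upper bounds of \cite{Hu} and the $O(\log n)$ bounds just mentioned.

Our second result is a matching lower bound in the original stochastic model.

\begin{theorem}\label{thm:lb}
Let $n\ge2$ and $\delta\in(0,1/2]$. On independent uniform items in $[0,1]$, every randomized algorithm has cost $\Omega\bigl(\log n+\min\{\sqrt n,\sqrt{\log(1/\delta)}\}\bigr)$ with probability greater than $\delta$.
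\end{theorem}

The algorithm really needs to know $\delta$: no algorithm is optimal for all $\delta$ at once.

\begin{proposition}\label{prop:nouniv}
If an algorithm has expected cost $\mu$ on $n\ge2$ independent uniform items in $[0,1]$, then its cost is $\Omega(n/\mu)$ with probability at least $4^{-n}/2$.
\end{proposition}

On the way to Theorem~\ref{thm:main}, we give a short algorithm that does not know $\delta$ and has a linear dependence on $\log(1/\delta)$.

\begin{theorem}\label{thm:warm}
There is a deterministic algorithm for random-order online metric TSP that, for every $u\ge0$, has cost $O(\log n+u)\cdot\OPT$ with probability at least $1-e^{-u}$.
\end{theorem}

Section~\ref{sec:related} discusses related work, and Section~\ref{sec:overview} explains the ideas informally. Section~\ref{sec:label} develops \defn{relabeling} and proves Theorem~\ref{thm:warm}. Section~\ref{sec:final} proves Theorem~\ref{thm:main}, with one concentration lemma deferred to Appendix~\ref{app}. The lower bounds are in Section~\ref{sec:lb}, and Section~\ref{sec:open} lists open questions.

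\section{Related Work}\label{sec:related}

\paragraph{Stochastic and random-order inputs.} Independently of \cite{Hu}, Kalavas, Platanos and Tolias \cite{KPT} achieved cost $O(\log^2n)$ with high probability for uniform items. Platanos and Tolias \cite{PT} introduced the random-order model for this problem. They proved high-probability ratios of $O(\log^2n)$ on the line and $O(\log^3n)$ in Euclidean space. Their preprint has another version, titled \emph{Random-Order Online Metric TSP}, whose general-metric bounds we were unable to consult. We therefore claim no priority for the expected ratio $O(\log n)$ or for Theorem~\ref{thm:warm}. Our contribution is the tight dependence on $\delta$. The algorithm of \cite{FK} uses only comparisons, whereas ours uses distances.

\paragraph{Variants with extra cells.} With $(1+\varepsilon)n$ cells, polylogarithmic ratios are possible against an adversary \cite{APV}, and uniform items can be sorted at expected cost $O(1+\log(1/\varepsilon))$ \cite{Hermansen}. We always have exactly $n$ cells.

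\paragraph{Ideas that we borrow.} Drawing cells from a pool in phases, so as to correct earlier imbalances, is the adaptive allocation of \cite{Hu,KPT}. Phases that first grow and then shrink appear in \cite{PT}, as does the comparison of two random samples along an optimal path. The first half of Lemma~\ref{lem:phase} is a dual form of the fact that greedy transportation is $O(1)$-competitive with tripled capacities \cite{CFFHT,AAP}. Our centers are chosen by a rule in the style of Mettu and Plaxton \cite{MP}, and the rescue procedure hands out blocks on demand as in \cite{AABK,Bertram}. The lower bound adapts an argument of \cite{Hu} and the adversary of \cite{AABK}.

\section{Technical Overview}\label{sec:overview}

\subsection{Let the Previous Batch Predict the Next}

Cut the input into $O(\log n)$ batches of slowly changing sizes. Before each batch, we prepare six cells for each item of the previous batch and label them with that item. Each new item takes the free cell with the nearest label. Most prepared cells stay empty, and we do not wait for them to fill. Instead we \emph{relabel} them, by a minimum-cost matching, so that they serve the next batch. Both steps typically cost $O(\OPT)$ per batch in any metric.

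\subsection{Missing Items Are the Obstacle}

Suppose that we want cost $O(T)\cdot\OPT$ with failure probability $e^{-L}$, where $L=T^2$. Think of bad luck as an adversary who adds or removes about $L$ items. We can afford $\tau=\OPT/T$ for each of them. Added items are harmless, since the adversarial algorithm places $L$ items at cost $O(T)\cdot\OPT$. A removed item, however, leaves an isolated hole, which may have to be filled from far away. This is why the first algorithm pays $L$ rather than $\sqrt L$.

\subsection{Make Holes Rare Where They Are Expensive}

Call a ball \emph{heavy} if it expects many more than $L$ items per batch. The adversary cannot empty it. If the smallest heavy ball around a point has radius $b\tau$, then a hole there can be repaired at cost about $b\tau$. So we group the cells near that point into runs of length at least $b$ with a common label. Now it takes about $b$ removals to create one hole, which is again $\tau$ per removal.

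Coarser labels make ordinary placements more expensive. But batch sizes change geometrically, so only $O(LT/b)$ items in the entire input have parameter $b$ or more. The extra costs then form a convergent series.

\section{The First Technique: Relabeling}\label{sec:label}

\subsection{Notations}

We regard the input $X$ as $n$ distinct items with a pseudometric $d$, and assume $\OPT>0$. Logarithms are binary. For $Y\subseteq X$, let $\opt(Y)$ be the length of a shortest Hamiltonian path on $Y$. Then
\[
\operatorname{diam}(Y)\le\MST(Y)\le\opt(Y)\le\min\{2\,\MST(Y),\ \OPT\}.
\]
By cutting an optimal path, a set $Y$ with $\opt(Y)\le \ell u$ can be split into at most $\ell+1$ parts of diameter at most $u$.

Balls $B(x,r)\subseteq X$ are closed. We identify a set of time steps with the set of items that arrive at those steps. We write $Y(S)=|Y\cap S|$ and $f(Y)=\sum_{y\in Y}f(y)$. A \defn{test function} is a nonnegative $1$-Lipschitz function on $X$.

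We use one algorithm as a black box.

\begin{theorem}[Bertram \cite{Bertram}]
There is a deterministic online algorithm $\algAdv$ that, given $m$, places any sequence $Y$ of $m$ points of any metric space into $m$ cells at cost $O(\sqrt m)\cdot\opt(Y)$.
\end{theorem}

The untouched cells form the \defn{pool}, which is always a suffix of the array. Our algorithms use four operations.
\begin{itemize}
\item An \defn{allocation} removes a prefix from the pool and gives each of its cells a \defn{label}, which is an item already seen. Equal labels are consecutive, and distinct labels follow a preorder traversal of their minimum spanning tree.
\item A \defn{run} is an interval of empty cells with a common label $y$. \defn{Relabeling} it to $y'$ has \defn{price} $d(y,y')$, regardless of its length.
\item Placing an item $x$ in a cell labeled $y$ has price $d(x,y)$.
\item A \defn{handover} gives some number $H$ of intervals of empty cells to another algorithm, which treats them as one array.
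\end{itemize}

\begin{lemma}\label{lem:account}
The final cost is at most the sum of $3\,\OPT$ for each allocation, twice the total price, and, for each handover, $2H\cdot\OPT$ plus the cost of the other algorithm.
\end{lemma}

\begin{proof}
Treat a placement as relabeling one cell with its item. Inside an allocation, the sum of the distances between neighboring labels is initially at most $2\,\OPT$. A relabeling changes only two terms of this sum, each by at most its price. Every neighboring pair not covered by these sums is counted by one of the other algorithms, or lies at the boundary of an allocation or of a handed-over interval. A boundary pair costs at most $\OPT$.
\end{proof}

\subsection{Comparing Two Random Sets}

A \defn{comparison} $(Y,Y',\alpha,\beta)$ consists of two fixed, disjoint, nonempty sets of time steps and two numbers $\alpha,\beta\in[0.01,7]$ with $\alpha|Y|\le0.95\,\beta|Y'|$. Put
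\[
w(S)=\alpha Y(S)-\beta Y'(S).
\]
Its \defn{window} is the shortest time interval that contains $Y\cup Y'$. Its \defn{prior information} is the sequence of items before the window, together with the unordered set $U=Y\cup Y'$. Given this information, $Y$ is a uniformly random subset of $U$ of the prescribed size. The expectations in the next two lemmas are conditioned on it. Let $\lambda=10^{-3}$.

\begin{lemma}\label{lem:basic}
There is an absolute constant $\theta<1$ such that $\E\, e^{\lambda w(S)}\le\theta^{|S\cap U|}$ for every set $S$ determined by the prior information.
\end{lemma}

\begin{proof}
Here $w(S)$ is a sum of $|S\cap U|$ draws without replacement. Sampling with replacement can only increase the expectation of a convex function of the sum \cite[Theorem~4]{Hoeffding}. One draw equals $\alpha$ with probability $p=|Y|/|U|$ and $-\beta$ with probability $p'=1-p$. Since $e^x\le1+x+x^2$ on $[-1,1]$, its moment generating function at $\lambda$ is at most
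\[
1+\lambda(p\alpha-p'\beta)+7\lambda^2(p\alpha+p'\beta)\le1-0.036\,\lambda p'\beta .
\]
Finally, $p'\beta=\max\{p\alpha,p'\beta\}\ge1/200$.
\end{proof}

\begin{lemma}\label{lem:lip}
Fix a comparison, a scale $\ell>0$, and a set $A\subseteq X$ determined by the prior information. There is a variable $D\ge0$, determined by the prior information and $Y$, with $\E\, e^{\lambda D/2}\le e^{O(1+\OPT/\ell)}$, such that every test function $f$ satisfies
\[
\alpha f(Y\cap A)-\beta f(Y'\cap A)\le\Bigl(\ell+\max_{Y\cap A}f\Bigr)D .
\]
(An empty maximum is $0$.)
\end{lemma}

\begin{proof}
Order $U\cap A$ along a fixed optimal path of $X$, and cut it into at most $1+\OPT/\ell$ arcs of length at most $\ell$. For an arc $J=(y_1,\dots,y_m)$, let $\omega_j\ge0$ be the largest value of $w$ on a possibly empty interval of $J$ starting at $y_j$. Define
\[
D_J=\omega_1+\sum_{j\ge2}\frac{d(y_{j-1},y_j)}{\ell}\,\omega_j,\qquad D=\sum_JD_J .
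\]

On $J$, write $f=f_0+g$ with $f_0=\min_Jf$. Each set $\{g>u\}$ is a union of maximal intervals of $J$. The levels $u\geq 0$ at which such an interval starts at $y_j$ have measure at most $d(y_{j-1},y_j)$, or at most $\ell$ if $j=1$. Integrating over $u$ gives $\sum_jw(\{y_j\})g(y_j)\le\ell D_J$. Also $f_0\,w(J)\le\omega_1\max_{Y\cap A}f$, because $w(J)>0$ only if $J$ meets $Y$. Summing over the arcs proves the inequality.

The coefficients in $D_J$ sum to at most $2$. Hence $D/2$ is at most an average, with fixed weights, of sums $\sum_J\omega_{j(J)}$ that pick one index in each arc. By convexity it suffices to treat one such sum. Bound each $e^{\lambda\omega_j}$ by the sum of $e^{\lambda w(I)}$ over the intervals $I$ starting at $y_j$, expand the product over arcs, and apply Lemma~\ref{lem:basic} to each union of intervals. The expectation is at most $\prod_J\sum_{i\ge0}\theta^i$.
\end{proof}

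\begin{lemma}\label{lem:sum}
Let $D_1,\dots,D_N\ge0$ be variables, each with a window, such that every time step lies in $O(1)$ windows. Suppose that $D_i$ is determined by the items up to the end of its window, and that $\E\,e^{\lambda D_i/2}\le e^\gamma$ given the items before its window. Then $\sum_iD_i=O(\gamma N+u+1)$ with probability at least $1-e^{-u}$.
\end{lemma}

\begin{proof}
Split the variables into $O(1)$ classes with pairwise disjoint windows. Within a class, successive conditioning gives $\E\prod_ie^{\lambda D_i/2}\le e^{\gamma N}$. Apply Markov's inequality to each class.
\end{proof}

\subsection{The Algorithm $\algLabel$}

A \defn{greedy phase} starts with six empty cells labeled $y$ for each item $y$ of a set $S$. Items of a set $R$ arrive, and each takes the empty cell among these whose label is nearest. The leftover cells are then relabeled one by one, according to a minimum-cost injection into six copies of a set $S'$.

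$\algLabel$ cuts the input into batches $X_0,X_1,\dots$, starting after $t=10^4$ items. If $t$ items have arrived and $n-t\ge10^4$, the next batch has $\lceil\min(t,n-t)/100\rceil$ items. There are $O(\log n)$ batches, and consecutive sizes are within a factor $1.03$.

Before a batch $X_i$ with $i\ge1$, one allocation brings the number of empty cells labeled $y$ up to six for every $y\in X_{i-1}$. The algorithm then runs a greedy phase with $S=X_{i-1}$ and $R=S'=X_i$. The $O(1)$ items up to the end of $X_0$ fill the first cells, and the $O(1)$ items after the last batch fill the cells that remain.

\subsection{The Analysis}

\begin{lemma}\label{lem:phase}
Suppose that every test function $f$ satisfies
\[
f(R)\le2f(S)+\Delta\qquad\text{and}\qquad 6f(S)\le f(R)+6f(S')+\Delta .
\]
Then, for every order of $R$, the greedy phase can be carried out and has total price at most $7\Delta$.
\end{lemma}

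\begin{proof}
Large constant functions show that $|R|\le2|S|$. So we may assume $S\neq\emptyset$, and then some cell is left over. Let $g(x)$ be the distance from $x$ to the nearest label of a leftover cell. An item $x\in R$ pays at most $g(x)$, so the label of its cell has $g$-value at most $2g(x)$. Since $g$ vanishes on leftover labels,
\[
6g(S)\le2g(R)\le4g(S)+2\Delta .
\]
Thus $g(S)\le\Delta$, and the placements have price at most $g(R)\le3\Delta$.

Let $E$ be the multiset of leftover labels, and let $G$ be six copies of $S'$. For every test function $f$,
\[
f(E)\le6f(S)-f(R)+3\Delta\le f(G)+4\Delta .
\]
Constant functions give $|E|\le|G|$. By duality for the assignment problem, the cheapest injection of $E$ into $G$ costs $\sum_{e\in E}p_e-\sum_{v\in G}p'_v$ for some $p$ and some $p'\ge0$ with $p_e\le p'_v+d(e,v)$. If $G\ne\emptyset$, this is at most $f(E)-f(G)\le4\Delta$ for the test function $f(x)=\min_v(p'_v+d(x,v))$. If $G=\emptyset$, there is nothing to relabel.
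\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:warm}]
We may assume that $n$ is large. The pool suffices, because more than $6|X_{i-1}|$ cells are empty when $X_i$ starts.

Apply Lemma~\ref{lem:lip} with $A=X$ and $\ell=\OPT$ to the comparisons $(X_i,X_{i-1},1,2)$ and $(X_{i-1},X_i,6,7)$. Let $D_i,D_i'$ be the resulting variables. Subtracting $\min_Xf$ from $f$ can only increase the left side of that lemma, so we may take $f\le\OPT$. Hence Lemma~\ref{lem:phase} applies with $\Delta=2(D_i+D_i')\,\OPT$. By Lemma~\ref{lem:sum}, $\sum_i(D_i+D'_i)=O(\log n+u)$ with probability at least $1-e^{-u}$. Lemma~\ref{lem:account} finishes the proof.
\end{proof}

\section{The Final Algorithm: Keeping the Holes Few}\label{sec:final}

\subsection{Notations}

Let $T$ be the least power of $4$ that is at least $\max\{T_0,\log n,\sqrt{\ln(1/\delta)}\}$, and put
\[
L=T^2,\qquad M=c_0L,\qquad K=20000,\qquad t_0=50KM .
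\]
We first choose a large integer constant $c_0$, and then a large constant $T_0$. If $n<10t_0$ we run $\algAdv$, whose ratio is $O(\sqrt n)=O(T)$. Otherwise $T=O(\sqrt n)$, and it suffices to achieve cost $O(T)\cdot\OPT$ with probability $1-e^{-L}$.

\paragraph{Stages.} Stage $1$ starts after $t_0$ items. If $t$ items have arrived and $n-t\ge t_0$, the next \defn{stage} $s$ consists of $K$ batches, each of size
\[
k_s=100\bigl\lceil\min(t,n-t)/(10^4K)\bigr\rceil\ \ge\ M/2 .
\]
There are $q=O(\log n)$ stages, and consecutive $k_s$ are within a factor $1.03$. Every interval $[x,2x]$ contains $k_s$ for only $O(1)$ stages $s$. Also $k_s<M$ for $s\ge q-3$.

In each batch $X_i$, the first $1\%$ of the steps are \defn{rescue steps}, and the next $1\%$ are \defn{finishing steps}. The remaining steps form the \defn{plain part} $X_i^0$. Let $F_s$ be the set of finishing steps of stage $s$.

\paragraph{The scale.} The algorithm does not know $\OPT$. Whenever an item arrives, it sets $\sigma$ to be the least number in $\{0\}\cup\{2^j:j\in\mathbb Z\}$ that is at least $2\,\MST(Y)/T$ for every prefix $Y$ of the input so far. Thus $\sigma$ never decreases, and
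\[
\opt(\text{items so far})\le T\sigma,\qquad \sigma\le\bar\tau:=4\,\OPT/T .
\]
Let $\tau_s$ be the value of $\sigma$ when stage $s$ starts, and let $\tau_{q+1}$ be its value when stage $q$ ends. Our target cost is $O(L\bar\tau)$.

\paragraph{Dense items and centers.} The stages $2\le s\le q-2$ are \defn{structured}. For such a stage, let $P=P_s$ and $Q=Q_s$ be the second-to-last and the last batch of stage $s-1$, and let $\tau=\tau_s$. A ball is \defn{heavy} if it contains at least $M$ items of $P$.
\begin{itemize}
\item The \defn{dense set} $A=A_s$ is the union of the heavy balls $B(y,2\tau)$ with $y\in P$.
\item For $y\in P$, let $b(y)$ be the least integer $j\in[\sqrt T,T-1]$ such that $B(y,j\tau)$ is heavy. This ball is the \defn{rescue ball} of $y$. If there is no such $j$, then $b(y)=T$ and the rescue ball is $X$.
\item Let $\rho(y)$ be the least radius with $P(B(y,\rho(y)))\ge b(y)$. Scan the items $y\in P$ with $\rho(y)\le\tau$ in increasing order of $\rho$. Make $y$ a \defn{center} unless an earlier center is within distance $2\rho(y)$.
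\item The \defn{cluster} $C_z$ of a center $z$ consists of the items within distance $\tau$ of $z$ whose nearest center is $z$, with ties broken by the scan order. An item in no cluster is \defn{remote}.
\item A center $z$ is \defn{active} if $B(z,2\tau)$ is not heavy. In that case put $m_z=Q(C_z)+b(z)$.
\end{itemize}
Unstructured stages have no centers and have $A_s=\emptyset$. Note that $A_{q-2}=\emptyset$ as well, since $|P_{q-2}|<M$.

Distinct centers satisfy $d(z,z')>2\max\{\rho(z),\rho(z')\}$. Hence the ball $B_z=B(z,\rho(z))$ lies in $C_z$, and so $\sum_zm_z\le|P|+|Q|$. The cluster of an inactive center lies in $A$. Therefore every item is dense, remote, or in an active cluster.

\subsection{The Algorithm $\algFinal$}

An empty labeled cell is of one of three kinds. It is a \defn{fine cell}, which serves dense items, or it is \defn{owned} by an active center, or it belongs to a \defn{piece}. A piece is a run of at most $T$ cells, and is either \defn{waiting} or \defn{live}. If an instruction below cannot be carried out, the algorithm fails and places all remaining items arbitrarily.

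\paragraph{At the start of stage $s$.}
\begin{enumerate}
\item A center of stage $s-2$ that still owns empty cells is \defn{starved}. Each of its allocated runs is cut into as few waiting pieces as possible, and these inherit its rescue ball. Each of its retired cells (see below) becomes a waiting piece by itself.
\item Every empty fine cell whose label $y$ is not in $A_s$ is \defn{retired}. Its rescue ball, from now on, is a heavy ball of stage $s-1$ of radius $2\tau_{s-1}$ that contains $y$. If $y$ is in an active cluster $C_z$ of stage $s$, the cell is relabeled $z$ and given to $z$. Otherwise $y$ is remote, and the cell becomes a waiting piece.
\end{enumerate}

\paragraph{At the start of a batch $X_i$ of stage $s$.} We make one allocation. It brings the number of empty fine cells labeled $y$ up to six for every $y\in X_{i-1}\cap A_s$. It also gives a run of $2m_z$ cells labeled $z$ to every active center $z$ of stage $s$ that owns fewer than $2m_z$ empty cells.

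\paragraph{Processing items.} An item $x$ of stage $s$ follows the first rule that applies. Runs are filled from left to right.
\begin{enumerate}[label=(R\arabic*)]
\item If this is a rescue step and $x$ is in the rescue ball of a waiting piece, use the rescue procedure.
\item If this is a finishing step and $x\in C_z$ for an active center $z$ of stage $s-1$ that owns an empty cell, use such a cell.
\item If $x\in A_s$, use the empty fine cell with the nearest label.
\item If $x\in C_z$ for an active center $z$ of stage $s$ that owns an empty cell, use such a cell.
\item Otherwise $x$ is an \defn{exception}.
\end{enumerate}
After the batch, the empty fine cells are relabeled by a minimum-cost injection into six copies of $X_i\cap A_s$. So the fine cells undergo a greedy phase in each batch.

\paragraph{The rescue procedure.} We keep a set of items, called \defn{anchors}, at pairwise distances greater than $\sigma$. There are at most $T$ of them. Each anchor holds at most one live piece. When $\sigma$ changes, all anchors are discarded and their pieces become \defn{orphans}, which are still live.

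To place $x$, take an anchor $y$ within distance $\sigma$ of $x$, making $x$ an anchor if there is none. If $y$ holds no piece, it takes an orphan if one exists. Otherwise it takes a waiting piece whose rescue ball contains $x$, and that piece becomes live. The piece taken is relabeled $y$. Then $x$ is placed in the piece of $y$, and a full piece ceases to exist.

A piece becomes live only when there are no orphans. Hence there are never more than $T$ live pieces.

\paragraph{Exceptions and the two ends.} Exceptions go to a \defn{buffer} of $L$ cells, which is taken from the pool and handed over to $\algAdv$. When it is full, the next exception opens a new buffer. The first $t_0$ items are exceptions. After stage $q$, the remaining items first complete the current buffer. The pool and the live pieces are then handed over to one more copy of $\algAdv$.

\subsection{The Analysis}

An \defn{epoch} is a maximal set of structured stages with the same value $\tau_s$. For $r\in\{1/5\}\cup\{2^{-h}:1\le h\le\log T\}\cup\{1,\dots,T\}$ and an integer $1\le b\le M$, define
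\[
V_s(r,b)=\{x\in X:\ P_s(B(x,r\tau_s))<b\}.
\]
Put $a=\sqrt T/100$. The next lemma collects all the probability that we need. It concerns the input only, and is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:good}
There is a constant $c_1$, independent of $c_0$, such that with probability at least $1-e^{-L}$ there are numbers $D_s\ge0$ with $\sum_sD_s\le c_1L$ for which the following hold in every structured stage $s$.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item Every ball $B$ centered at an item satisfies $Q(B)\le2P(B)+D_s$ and $P(B)\le2Y(B)+D_s$. Here $Y$ is $Q$, or the plain part of a batch of stage $s$, or the set of rescue steps of one of the stages $s+1,s+2,s+3$.
\item For every batch $X_i$ of stage $s$ and every test function $f$,
\begin{align*}
f(X_i\cap A)-1.9f(X_{i-1}\cap A)&\le\bigl(\bar\tau+\max\nolimits_{X_i\cap A}f\bigr)D_s,\\
6f(X_{i-1}\cap A)-6.9f(X_i^0\cap A)&\le\bigl(\bar\tau+\max\nolimits_{X_{i-1}\cap A}f\bigr)D_s .
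\end{align*}
\item For every batch $Y$ of stage $s$, each of the following sums over the active centers is at most $D_s$:
\begin{gather*}
\sum_z\bigl(Y(C_z)-2Q(C_z)-a\bigr)^+,\qquad \sum_z\bigl(Q(C_z)-F_{s+1}(C_z)/100-a\bigr)^+,\\
\sum_z\bigl(P(B_z)-2Q(B_z)-a\bigr)^+ .
\end{gather*}
\item Every batch $Y$ of stage $s$ or $s+1$ satisfies $Y(V_s(r,b))\le2Q(V_s(r,b))+D_s$ for all $r,b$.
\end{enumerate}
In addition:
\begin{enumerate}[label=\textup{(G5)}]
\item Every epoch $\mathcal E$ satisfies $\sum_{s\in\mathcal E}Q_s(V_s(r,b))\le c_1\bigl(b(T/r+1)+L\bigr)$ for all $r,b$.
\end{enumerate}
\end{lemma}

Assume this event from now on, and take $c_0\ge40c_1$, so that $D_s\le M/40$. By (G1), a heavy ball contains at least $M/4$ items of each set $Y$ listed there. Let $W_s$ be the union of $Q_s$ and the stages $s$ and $s+1$. By (G4) and (G5), every epoch $\mathcal E$ satisfies
\begin{equation}\label{eq:sparse}
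\sum_{s\in\mathcal E}W_s(V_s(r,b))=O\bigl(b(T/r+1)+L\bigr).
\end{equation}

\paragraph{Proof of correctness.} In this part, as in \eqref{eq:sparse}, hidden constants do not depend on $c_0$. The lemmas are understood inductively over time: each shows that a step succeeds if the earlier steps did.

\begin{lemma}\label{lem:fine}
Every greedy phase can be carried out, and their total price is $O(L\bar\tau)$.
\end{lemma}

\begin{proof}
Let $Y'$ be $X_{i-1}$ or $X_i^0$, where $X_i$ is a batch of a structured stage $s$. Every $y\in A$ lies in a heavy ball of radius $2\tau$ that is contained in $A$. This ball has at least $M/4$ items of $Y'$, so every test function satisfies
\[
f(y)\le4\tau+4f(Y'\cap A)/M .
\]
Substitute this into (G2) and use $4D_s/M\le0.1$. With $\Delta=5\bar\tau D_s$, we get
\[
f(X_i\cap A)\le2f(X_{i-1}\cap A)+\Delta,\qquad 6f(X_{i-1}\cap A)\le7f(X_i^0\cap A)+\Delta .
\]
The set $R$ of items handled by (R3) satisfies $X_i^0\cap A\subseteq R\subseteq X_i\cap A$. So Lemma~\ref{lem:phase} applies with $S=X_{i-1}\cap A$ and $S'=X_i\cap A$. The total price is at most $35K\bar\tau\sum_sD_s$.
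\end{proof}

\begin{lemma}\label{lem:few}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Summed over the stages $s$ of an epoch, the number of items of $W_s$ that are remote in stage $s$ is $O(L)$. So is the number of exceptions.
\item An active center $z$ never owns more than $6m_z$ empty cells. Over the whole execution, the starved centers satisfy $\sum_zm_z=O(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $B(x,\tau/5)$ contains at least $T$ items of $P$, and let $y$ be one of them. Then $\rho(y)\le2\tau/5$, so there is a center within $4\tau/5$ of $y$, and $x$ is not remote. Thus remote items lie in $V_s(1/5,T)$, and \eqref{eq:sparse} bounds their number.

Any other exception lies in an active cluster $C_z$ whose center has run out of cells. That center began the batch with at least $2m_z$ empty cells. By the first sum in (G3), there are at most $D_s$ such exceptions in a batch.

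(b) The center $z$ receives at most $6Q(C_z)$ retired cells, and a new run leaves it with at most $4m_z$ empty cells. This proves the first claim.

If a center $z$ of stage $s$ is starved, then every item of $F_{s+1}\cap C_z$ took one of its cells. Hence $F_{s+1}(C_z)<6m_z$. Let $e_z$ and $e'_z$ be its terms in the second and third sums of (G3). Since $B_z\subseteq C_z$,
\[
Q(C_z)\le0.06\,m_z+a+e_z,\qquad b(z)\le P(B_z)\le2Q(C_z)+a+e'_z .
\]
As $a\le m_z/100$, we obtain $m_z\le0.22\,m_z+3e_z+e'_z$, and so $m_z\le4(e_z+e'_z)$. The starved centers of stage $s$ therefore contribute at most $8D_s$.
\end{proof}

\begin{lemma}\label{lem:rescue}
Every piece becomes live during the stage in which it starts waiting, and the pool never runs out.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:few}, $O(L)$ cells start waiting at the beginning of a stage. By induction no older piece is waiting, and the live pieces have at most $L$ cells. We choose $c_0$ so large that all these cells together number fewer than $M/4$.

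The rescue ball of a waiting piece is either $X$ or was heavy in one of the preceding three stages. In both cases at least $M/4$ items arrive in it on the rescue steps of this stage. If the piece kept waiting, (R1) would place all of those items into pieces, which is impossible.

During stage $s$, the empty cells outside the pool are the fine cells, the cells owned by centers of two stages, the pieces, and one buffer. Since $\sum_zm_z\le|P|+|Q|$ in each stage, they number at most $40k_s$. But at least $90Kk_s$ cells are empty throughout the stage.
\end{proof}

So the algorithm does not fail. After stage $q$, the only empty cells are in the pool, the current buffer, and at most $T$ live pieces.

\paragraph{Proof of efficiency.} Hidden constants may now depend on $c_0$. Let $\varphi_s(x)=d(x,z)$ if $x$ is in an active cluster $C_z$ of stage $s$, and let $\varphi_s(x)=0$ otherwise. The next lemma shows that long runs are affordable.

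\begin{lemma}\label{lem:connect}
An epoch $\mathcal E$ with scale $\tau$ satisfies $\sum_{s\in\mathcal E}\varphi_s(W_s)=O(L\tau)$.
\end{lemma}

\begin{proof}
We have $\varphi_s\le\tau$. If $x$ is in an active cluster $C_z$, then $B(x,\tau)\subseteq B(z,2\tau)$ is not heavy, so $x\in V_s(1,M)$. By \eqref{eq:sparse}, the epoch has $O(LT)$ pairs $(s,x)$ with $x\in W_s$ and $\varphi_s(x)>0$. The pairs with $\varphi_s(x)\le5\tau/T$ thus contribute $O(L\tau)$.

Fix $1\le h\le\log T$, and put $u=2^{-h}\tau$ and $j=\lceil2^{-h/2}T\rceil\ge\sqrt T$. We claim that
\[
\varphi_s(x)>5u\quad\Longrightarrow\quad x\in V_s(2^{-h},j+1)\cup V_s(j,M).
\]
Suppose that $x$ is in neither set, and pick $y\in P\cap B(x,u)$. The ball $B(y,(j+1)\tau)$ contains $B(x,j\tau)$ and is therefore heavy, so $b(y)\le j+1$. The ball $B(y,2u)$ contains at least $j+1$ items of $P$, so $\rho(y)\le2u\le\tau$. Hence some center is within $4u$ of $y$, and within $5u$ of $x$. This proves the claim.

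By \eqref{eq:sparse}, the number of pairs with $\varphi_s(x)>5u$ is
\[
O\bigl(j\cdot2^hT+M\cdot T/j+L\bigr)=O(2^{h/2}L).
\]
The pairs with $\varphi_s(x)>5\tau/T$ therefore contribute at most $\sum_h10\cdot2^{-h}\tau\cdot O(2^{h/2}L)=O(L\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We bound the terms of Lemma~\ref{lem:account}. The distinct values of $\sigma$ sum to at most $2\bar\tau$. We also use the following observation: for each value $v$, the stages $s$ with $\tau_{s+1}=v$ meet at most two epochs, since all but the first of them have $\tau_s=v$.
\begin{enumerate}
\item \textbf{Allocations and fine cells.} There are $O(\log n)$ allocations. The greedy phases have price $O(L\bar\tau)$ by Lemma~\ref{lem:fine}.

\item \textbf{Cells owned by centers.} For the centers of stage $s$, the placements by (R2) and (R4) and the relabeling of retired cells have price at most $6\varphi_s(W_s)$. By Lemma~\ref{lem:connect}, this sums to $O(L\bar\tau)$.

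\item \textbf{Starved centers.} A starved center $z$ has at most $K$ allocated runs, which yield at most $K+6m_z/T$ pieces. Making one of them live has price at most $(b(z)+1)\sigma$. For $b(z)=T$ this holds because the items seen so far have diameter at most $T\sigma$. Making a retired cell live has price $O(\sigma)$, and each placement into a piece has price at most $\sigma$. Since $b(z)\le\min\{m_z,T\}$, the center accounts for $O(m_z\bar\tau)$. The total is $O(L\bar\tau)$ by Lemma~\ref{lem:few}(b).

\item \textbf{Retired cells with remote labels.} Such a cell is filled in the stage $s$ in which it is retired, at price $O(\tau_{s+1})$. There are $O(L)$ of them per epoch. By the observation, they contribute $O(Lv)$ for each value $v$ of $\sigma$, and $O(L\bar\tau)$ in total.

\item \textbf{Orphans.} While $\sigma$ keeps a value $v$, at most $T$ orphans are taken, each at price at most $Tv$. The total is $O(L\bar\tau)$.

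\item \textbf{Buffers.} There are $O(L)$ exceptions per epoch, and $O(L)$ outside the structured stages. So there are $O(\log n)$ buffers, and their boundaries cost $O(\log n)\cdot\OPT$. A buffer completed in stage $s$ costs $O(\sqrt L\cdot T\tau_{s+1})=O(L\tau_{s+1})$. By the observation, $O(1)$ buffers are completed for each value of $\tau_{s+1}$, so these cost $O(L\bar\tau)$. The $O(1)$ buffers completed before stage $1$ or after stage $q$ cost $O(T)\cdot\OPT$ each.

\item \textbf{The last handover.} It involves fewer than $t_0=O(L)$ cells in at most $T+1$ intervals, and costs $O(T)\cdot\OPT$.
\end{enumerate}
Since $L\bar\tau=4T\cdot\OPT$ and $\log n\le T$, the cost is $O(T)\cdot\OPT$. This holds with probability at least $1-e^{-L}\ge1-\delta$.
\end{proof}

\section{Lower Bounds for Stochastic Online Sorting}\label{sec:lb}

In this section the items are independent and uniform in $[0,1]$. An \defn{edge} is a pair of neighboring cells, and it is \defn{completed} when its second cell is filled. A filled cell is \defn{exposed} if it has an empty neighbor.

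The idea is that an algorithm with few exposed cells must complete long edges, while an algorithm with many exposed cells is at the mercy of the remaining items. The latter is made precise by the following fact.

\begin{lemma}\label{lem:exposed}
Suppose that at least $h$ cells are exposed at some moment. Then there is an interval of length $1/4$ such that the cost is at least $h/8$ whenever all remaining items fall in it.
\end{lemma}

\begin{proof}
By symmetry, at least $h/2$ exposed cells hold values in $[1/2,1]$. Take the interval $[0,1/4]$. Each of these cells then gets its own edge of length at least $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
We fix the random bits of the algorithm and prove the two terms separately. The larger term is at least half of their sum.

\emph{The term $\log n$.} Let $k\le n$ be a power of two. After $n-k$ items, at most $2k$ cells are exposed. Call one of the last $k$ items \emph{isolated} if it is at distance at least $1/(100k)$ from those exposed values and from the other $k-1$ last items. Each of the last $k$ items fails to be isolated with probability at most $0.06$.

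Call $k$ \emph{good} if at least $k/2$ items are isolated. By Markov's inequality, this has probability at least $0.88$. Every edge at an isolated item has length at least $1/(100k)$, so a good $k$ yields at least $k/4$ such edges.

The cost is the integral over $y>0$ of the number of edges of length at least $y$. The range $1/(200k)<y\le1/(100k)$ contributes at least $1/800$ for each good $k$, and these ranges are disjoint. By Markov's inequality again, with probability at least $0.76$ at least half of the values $k$ are good. The cost is then at least $(\log n)/1600$.

\emph{The square-root term.} Let $k=\min\{n,\lfloor\log_4(1/\delta)\rfloor-1\}$. We may assume $k\ge2$, since otherwise the first term dominates. Put $h=\lceil\sqrt k\rceil$.

We impose a condition on each of the last $k$ items. Until the first moment in this period at which at least $h$ cells are exposed, the next item must be at distance at least $1/(4h)$ from every exposed value. From that moment on, all items must fall in the interval of Lemma~\ref{lem:exposed}. Each condition has conditional probability at least $1/4$, so all of them hold with probability at least $4^{-k}>\delta$.

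If that moment occurs, the cost is at least $h/8$. Otherwise the last $k$ items complete at least $k-1$ edges, each of length at least $1/(4h)$. In both cases the cost is $\Omega(\sqrt k)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nouniv}]
The cost is at least $|x_1-x_2|$. So $\mu\ge1/3$, and the claim is immediate if $n/\mu<2000$. Otherwise let $h=\lfloor n/(2000\mu)\rfloor\ge1$. By Lemma~\ref{lem:exposed}, it suffices to show that with probability at least $1/2$, at least $h$ cells are exposed at some moment.

Suppose not. Call an item \emph{lucky} if it arrives while fewer than $h$ cells are exposed and lies within $1/(200h)$ of an exposed value. The expected number of lucky items is at most $n/100$. Hence, with probability at least $0.4$, fewer than $h$ cells are exposed at all times and at most $n/10$ items are lucky. The lucky items complete at most $n/5$ edges, so the cost is then at least $n/(400h)$. This gives $\mu\ge n/(1000h)\ge2\mu$, a contradiction.
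\end{proof}

\section{Open Questions}\label{sec:open}

Our bounds are tight only up to constant factors, and we have not tried to make the constants small. Is the optimal expected cost for uniform items $(c+o(1))\log n$ for some constant $c$, and what is $c$?

It is also natural to ask for the analogue of Theorem~\ref{thm:main} with $(1+\varepsilon)n$ cells. At the extreme $\delta=0$, this includes determining the exact order of the adversarial ratio with extra cells.

\begin{thebibliography}{99}
\bibitem{AABK} A.~Aamand, M.~Abrahamsen, L.~Beretta and L.~Kleist. Online sorting and translational packing of convex polygons. SODA 2023.
\bibitem{ABBKK} M.~Abrahamsen, I.~O. Bercea, L.~Beretta, J.~Klausen and L.~Kozma. Online sorting and online TSP: randomized, stochastic, and high-dimensional. ESA 2024.
\bibitem{AAP} S.~Arndt, J.~Ascher and K.~Pruhs. Resource augmentation analysis of the greedy algorithm for the online transportation problem. arXiv:2307.08832.
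\bibitem{APV} Y.~Azar, D.~Panigrahi and O.~Vardi. Online metric TSP: beyond the $\sqrt n$ barrier. ICALP 2026.
\bibitem{Bertram} C.~Bertram. Online metric TSP. ESA 2025.
\bibitem{CFFHT} I.~Caragiannis, A.~Filos-Ratsikas, S.~K.~S. Frederiksen, K.~A. Hansen and Z.~Tan. Truthful facility assignment with resource augmentation: an exact analysis of serial dictatorship. arXiv:1602.08023.
\bibitem{FK} C.~Fan and M.~Kang. Optimal high probability bounds for random order online sorting. arXiv:2610.15438.
\bibitem{Hermansen} D.~A. Hermansen. Optimal stochastic online sorting. ESA 2026. See also arXiv:2607.07537.
\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58:13--30, 1963.
\bibitem{Hu} Y.~Hu. Nearly optimal bounds for stochastic online sorting. SODA 2026. arXiv:2508.07823.
\bibitem{KPT} A.~Kalavas, C.~Platanos and T.~Tolias. A polylogarithmic competitive algorithm for stochastic online sorting and TSP. STACS 2026.
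\bibitem{MP} R.~R. Mettu and C.~G. Plaxton. The online median problem. \emph{SIAM J. Comput.} 32(3):816--832, 2003.
\bibitem{PT} C.~Platanos and T.~Tolias. Online sorting with our eyes wide shut. arXiv:2607.17289.
\end{thebibliography}

\appendix
\section{Missing Proofs}\label{app}

We prove Lemma~\ref{lem:good}. No hidden constant below depends on $c_0$. Recall that $M\le n$ and $q=O(\log n)=O(T)$.

\paragraph{Proof of (G1)--(G4).} Let $\mathcal T$ be the set of values that $\sigma$ can take, over all arrival orders of $X$. For $Y\subseteq X$, the value $\MST(Y)$ lies between a pairwise distance and $n$ times that distance. Hence $|\mathcal T|\le n^3$.

For a fixed $\tau\in\mathcal T$ in place of $\tau_s$, the sets $A$, $C_z$ and $V_s(r,b)$ are determined by the items up to the end of $P_s$. They therefore belong to the prior information of every comparison whose window starts with $Q_s$ or later.

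The inequalities of stage $s$ involve $O(1)$ comparisons, whose windows lie within stages $s-1,\dots,s+3$. They are:
\begin{itemize}
\item $(Q,P,1,2)$ and $(P,Y,1,2)$ for (G1);
\item $(X_i,X_{i-1},1,1.9)$ and $(X_{i-1},X_i^0,6,6.9)$ for (G2);
\item $(Y,Q,1,2)$, $(Q,F_{s+1},1,0.01)$ and $(P,Q,1,2)$ for (G3);
\item $(Y,Q,1,2)$ for (G4).
\end{itemize}
The size conditions follow from the ratio $1.03$ between consecutive stages and from $|F_{s+1}|=200k_{s+1}$. For each comparison we define a variable $D\ge0$ that works for all $\tau\in\mathcal T$ and satisfies $\E\,e^{\lambda D/2}\le e^{O(T)}$ given the prior information.

For (G1) and (G4), let $D$ be the maximum of $w(S)^+$ over the relevant sets $S$. These are the at most $n^2$ balls, or the $n^{O(1)}$ sets $V_s(r,b)$ over all choices of $\tau,r,b$. Lemma~\ref{lem:basic} gives $\E\,e^{\lambda D}\le n^{O(1)}$.

For (G2), apply Lemma~\ref{lem:lip} with $\ell=\bar\tau$, and take the maximum over $\tau\in\mathcal T$. This gives $\E\,e^{\lambda D/2}\le n^3e^{O(T)}$.

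For (G3), consider a family $\mathcal F$ of $N\le16M^2(T+1)$ sets, determined by the prior information. Let $D_{\mathcal F}$ be the maximum of $\sum_{S\in\mathcal F'}(w(S)-a)$ over the subfamilies $\mathcal F'$ of pairwise disjoint sets. Applying Lemma~\ref{lem:basic} to the union of each such subfamily,
\[
\E\,e^{\lambda D_{\mathcal F}}\le\sum_{\mathcal F'}e^{-\lambda a|\mathcal F'|}\le(1+e^{-\lambda a})^N\le e .
\]
The last step holds because $a=\sqrt T/100$ and $T_0$ is large in terms of $c_0$. We let $D$ be the maximum of $D_{\mathcal F}$ over $\tau\in\mathcal T$, for the following families.
\begin{itemize}
\item For the first two sums, $\mathcal F$ is the family of active clusters if $\opt(P)\le T\tau$, and is empty otherwise. Split $P$ into at most $T+1$ parts of diameter at most $\tau$. A part that contains an active center has fewer than $M$ items, so $N\le(T+1)M$.
\item For the third sum, let $U=P\cup Q$. If $\opt(U)\le T\tau$, then $\mathcal F$ consists of the sets $B(y,\rho)\cap U$ with $y\in U$, $U(B(y,\tau))\le4M$ and $0\le\rho\le\tau$. Otherwise it is empty. By the same splitting there are at most $4M(T+1)$ such items $y$, and each gives at most $4M$ sets.
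\end{itemize}
The true value $\tau_s$ satisfies both conditions on $\opt$.

Let $D_s$ be the sum of the variables of stage $s$. By Lemma~\ref{lem:sum}, $\sum_sD_s=O(Tq+L)=O(L)$ with probability at least $1-e^{-L}/2$. On this event $D_s\le M$, once $c_0$ is large. Then (G1) gives $U(B(z,\tau))\le4M$ for every active center $z$. So the disjoint sets $B_z\cap U$ do belong to the last family, and (G1)--(G4) all hold.

\paragraph{Proof of (G5).} Fix $r$, $b$ and a structured stage $s^*$. Condition on the set $U$ of items that arrive before stage $s^*$; their order is uniformly random. Split $U$ into $N\le T/r+1$ parts $J$ of diameter at most $r\cdot\opt(U)/T\le r\tau_{s^*}$. Define
\[
\Gamma=\sum_{s=2}^{s^*}\sum_JQ_s(J)\,\mathbf 1[P_s(J)<b].
\]
If $s^*$ is the last stage of an epoch, then the sum in (G5) for that epoch is at most $\Gamma$.

First suppose that each item of $U$ independently joins one of the sets $P_s,Q_s$ with $2\le s\le s^*$, or none of them. It joins each of $P_s$ and $Q_s$ with probability $k_{s-1}/|U|$. Put $\mu_{s,J}=k_{s-1}|J|/|U|$. Applying $1+x\le e^x$ to each item, we get for all real $\gamma_{s,J},\gamma'_{s,J}$ that
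\[
\E\exp\Bigl(\sum_{s,J}\bigl(\gamma_{s,J}Q_s(J)+\gamma'_{s,J}P_s(J)\bigr)\Bigr)\le\exp\Bigl(\sum_{s,J}\mu_{s,J}\bigl(e^{\gamma_{s,J}}+e^{\gamma'_{s,J}}-2\bigr)\Bigr).
\]
Bound the factor of $e^{\Gamma/4}$ that belongs to $(s,J)$ by $e^{Q_s(J)/4}$ if $\mu_{s,J}\le8b$, and by $1+e^{Q_s(J)/4+b-P_s(J)}$ otherwise. Expand the product and apply the displayed inequality to each term. Since $e^{1/4}-1<1$ and $e^{1/4}+e^{-1}-2+1/8<-1/5$,
\[
\E\,e^{\Gamma/4}\le\prod_{\mu_{s,J}\le8b}e^{\mu_{s,J}}\prod_{\mu_{s,J}>8b}\bigl(1+e^{-\mu_{s,J}/5}\bigr)\le e^{O(bN)} .
\]
The last step uses that, for each $J$, every interval $[x,2x]$ contains $\mu_{s,J}$ for only $O(1)$ stages $s$.

The true distribution is obtained by conditioning on $|P_s|=|Q_s|=k_{s-1}$ for all $s$. A multinomial vector with integer means is most likely to equal its means. So this event has probability at least $(n+1)^{-2q}=e^{-O(L)}$, and under the true distribution $\E\,e^{\Gamma/4}\le e^{O(bN+L)}$. Markov's inequality and a union bound over the $n^{O(1)}$ choices of $r,b,s^*$ give (G5) with probability at least $1-e^{-L}/2$. \qed

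\end{document}
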